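# Collective Experimentation with General Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large group votes repeatedly on whether to keep a risky action, which needs a share $k$ of the votes. The agents' types are correlated through an unknown state, and each agent learns about her type from an arbitrary signal process. With secret ballots, occasional trembles, and a vanishing error in the count, all equilibria have the same limit outcome, whether payoffs are private or public. The group stops as soon as too few agents would myopically support the action if they knew the state. With frequent votes, the action survives when the share of good types exceeds a critical level. Across technologies that eventually reveal types, this level ranges over exactly $[\max\{k,b\},\,k+(1-k)b]$, where $b$ is the efficient level. The exponential bandit is the worst case, whereas under Brownian learning every $k\le\min\{1/2,b\}$ is efficient. With private payoffs, an exact count, and a prior supported on an interval, no equilibrium stops earlier than under full information and some equilibrium stops at the same time, but others may never stop.

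**Keywords:** Collective experimentation, information aggregation, pivotal voting.

**JEL codes:** C73, D72, D83.

## 1. Introduction

People discover in very different ways whether a policy benefits them. A research subsidy may reveal its winners through rare breakthroughs. Deregulation may reveal its losers through rare accidents. A tax reform gives every household a little evidence each month. Under each of these policies, interests diverge as experience accumulates, and the policy survives only as long as enough people vote for it. Which policies does a large electorate keep?

The standard answers come from the exponential bandit of Keller, Rady, and Cripps (2005), in which all news is good and conclusive. Strulovici (2010) shows in that model that a large group with independent types experiments myopically. Chen (2025) adds correlated types and private payoffs, so that agents learn about the aggregate state by conditioning on being pivotal. Chen finds that information is aggregated only if the voting threshold is low, and leaves the case of public payoffs open.

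In the exponential model, every agent is either a sure winner or a member of one bloc with a common belief. Chen's equilibrium is accordingly described by a single cut-off time. Under other technologies there may be a continuum of beliefs, agents change sides in both directions, and many votes are contested. A pivotal agent must then account for the votes that the policy has already survived, for her own part in those votes, and for the effect of future information on future votes.

This paper characterizes large-group outcomes in a discrete-time model with an arbitrary learning technology. We keep the two types of the bandit literature, but impose no Markov, stationarity, or parametric structure on signals. With private payoffs we allow all Nash equilibria, including mixed and asymmetric ones. There are three main results.

First, we prove a dynamic version of full-information equivalence (Proposition 2). Suppose that the count contains an error which is small relative to the electorate but large relative to sampling noise. Then, for every prior and in every equilibrium, the group stops at the first vote that the policy would lose if all agents knew the state and voted myopically. This holds with private payoffs and with public payoffs. In the public case no counting error is needed.

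Second, we determine how much the learning technology can matter (Propositions 3 and 4). Let $b$ be the share of good types at which the policy breaks even. With frequent votes, the group keeps the policy when the share of good types exceeds a critical level. Among technologies that eventually reveal types, the possible critical levels are exactly those between $\max\{k,b\}$ and $k+(1-k)b$. The upper end belongs to the exponential bandit. Chen's condition for information aggregation is therefore sufficient under every technology, but the inefficiency of that model is not general. Under Brownian learning, simple majority is efficient whenever $b\ge1/2$.

Third, we study private payoffs with an exact count, for priors supported on an interval (Proposition 5). Here the inference from a tie depends on how each agent's ballots are correlated over time. No equilibrium stops earlier than under full information, and some equilibrium stops at the same time. Unlike in a one-shot election, however, other equilibria can yield different outcomes. We give an example in which private payoffs preserve an efficient policy that every equilibrium with public payoffs rejects.

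Section 2 presents the model. Section 3 contains the first two results and Section 4 the third. Section 5 discusses earlier work, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model and Equilibrium

### 2.1 Model Setting

There are $N$ agents, periods $t=0,1,2,\ldots$, and a discount factor $\delta\in(0,1)$. Nature draws a state $\rho$ from a prior $F$ with compact support $\Omega\subset(0,1)$. Let $J=[\rho_L,\rho_H]$ be the convex hull of $\Omega$. Given $\rho$, the types $\theta_i\in\{0,1\}$ are independent, and each is good ($\theta_i=1$) with probability $\rho$. Nobody observes the state or the types.

The risky action $R$ gives agent $i$ an expected flow $g\theta_i$. The safe action $S$ gives $s\in(0,g)$ and is irreversible. Write $b=s/g$, so that $R$ is efficient when $\rho>b$. The action $R$ is in force in period $0$, and a vote opens every later period. If $R$ is first rejected at vote $\tau$, agent $i$'s payoff, net of the safe payoff and in units of $g$, is

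$$(\theta_i-b)\sum_{0\le t<\tau}\delta^t .$$

Before vote $t$, agent $i$ receives a signal $y_{it}$ in a standard Borel space. The signal includes her realized payoff. Given the state and the types, the agents' signal sequences are independent, and that of agent $i$ has law $P_{\theta_i}$. We call $(P_0,P_1)$ the *learning technology*. Our only assumption on it is that the first signal has different laws under $P_0$ and $P_1$.

Write $P_\rho=\rho P_1+(1-\rho)P_0$. Let $q_{it}$ be the posterior probability that $\theta_i=1$, computed from agent $i$'s first $t$ signals and even prior odds. We omit the index $i$ where possible.

Let $a_{it}=1$ if agent $i$'s ballot at vote $t$ is for $R$, and $a_{it}=0$ otherwise. Fix $k\in(0,1)$. The action $R$ passes vote $t$ if

$$\sum_i a_{it}+\sigma_N Z_t\ge kN,$$

where the $Z_t$ are independent standard normal variables. The count is *exact* if $\sigma_N=0$. It is *approximate* if $\sigma_N/N\to0$ and $\sigma_N/\sqrt N\to\infty$. The error can represent miscounted ballots or votes cast for unrelated reasons.

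Ballots are secret. An agent remembers her own ballots and sees whether $R$ passed, but does not see the tally. With *private payoffs* she observes only her own signals. With *public payoffs* she observes everyone's signals.

### 2.2 Equilibria

Voting games have trivial equilibria in which nobody is pivotal. We remove them by perturbing the game, as in Selten (1975). Fix $\varepsilon\in(0,1)$ and a strictly increasing function $\phi:[0,1]\to(0,1)$. At each vote, each agent independently trembles with probability $\varepsilon$, in which case her ballot is for $R$ with probability $\phi(q_{it})$. Thus an agent who *chooses* $R$ with probability $\alpha$ casts a ballot for $R$ with probability

$$(1-\varepsilon)\alpha+\varepsilon\phi(q_{it}).$$

Because trembles respond to experience, a close vote remains informative even if all agents make the same choice. The trembling-hand argument in Chen (2025), in which only unsure voters tremble, has the same feature.

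With private payoffs, an *equilibrium* is any Nash equilibrium of this game. With public payoffs, it is any Nash equilibrium in strategies that depend only on the public signal history. The latter class contains the Markov equilibria.

### 2.3 Beliefs

An agent who knew the state would believe her type to be good with probability

$$p(\rho,q_t)=\frac{\rho q_t}{\rho q_t+(1-\rho)(1-q_t)}.$$

She would myopically prefer $R$ if $p(\rho,q_t)>b$, that is, if $q_t$ exceeded

$$c(\rho)=\frac{b(1-\rho)}{b(1-\rho)+(1-b)\rho}.$$

The resulting support for $R$, with ties broken against it, is

$$m_t^-(\rho)=(1-\varepsilon)P_\rho\big(q_t>c(\rho)\big)+\varepsilon E_\rho\phi(q_t).$$

Define $m_t^+$ in the same way with a weak inequality.

The function $c$ is strictly decreasing. For any bounded $\psi$, the expectation $E_\rho\psi(q_t)$ is affine in $\rho$, with slope $2E_{1/2}[(2q_t-1)\psi(q_t)]$. This slope is nonnegative if $\psi$ is nondecreasing, and positive if $\psi=\phi$. Hence $m_t^+(\rho)<m_t^-(\rho')$ whenever $\rho<\rho'$, and there is a number $\rho_t\in[0,1]$ such that

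$$m_t^+(\rho)<k\ \text{ for }\rho<\rho_t,\qquad m_t^-(\rho)>k\ \text{ for }\rho>\rho_t. \tag{1}$$

A large group of informed and myopic agents would therefore stop at $\tau^*(\rho)=\inf\{t\ge1:\rho<\rho_t\}$, except possibly in the boundary states $\rho_1,\rho_2,\ldots$

### 2.4 Equilibrium Characterization

Suppose that payoffs are private. Fix an agent $i$, a vote $t$, and the other agents' strategies. For $a\in\{0,1\}^{t-1}$, let $\mathrm{Piv}(a)$ be the event that $R$ passes the first $t-1$ votes when her ballots are $a$, and that her ballot decides vote $t$. Let $D^0\in[1,1/(1-\delta)]$ be the discounted duration of $R$ from period $t$ onward, if $R$ passes vote $t$ and all her later ballots are for $S$. Define

$$w_{it}(\rho,a)=E\big[1_{\mathrm{Piv}(a)}D^0\mid\rho\big],\qquad \hat\rho_{it}(a)=\frac{\int\rho\,w_{it}(\rho,a)\,dF}{\int w_{it}(\rho,a)\,dF}. \tag{2}$$

We call $\hat\rho_{it}(a)$ her *pivotal state*. It weights each state by the probability that her ballot matters and by the length of time for which it matters.

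**Proposition 1.**

*(i) With private payoffs, a symmetric equilibrium exists. With public payoffs, an equilibrium exists if each signal takes countably many values.*

*(ii) With private payoffs, there is a constant $C$ such that every best response to any strategies almost surely chooses $R$ when $q_{it}>c(\hat\rho_{it}(a))+C/\sqrt N$, and $S$ when $q_{it}<c(\hat\rho_{it}(a))-C/\sqrt N$.*

Thus an agent votes almost as if she were myopic and knew the state to be her pivotal state.

## 3. Large Number of Agents

### 3.1 Limit Stopping Time

We let $N\to\infty$, holding the other primitives fixed.

**Definition 1.** A sequence of strategy profiles is *full-information equivalent* if, for every $t\ge1$,

$$\Pr(\tau=t,\ \rho>\rho_t)\to0, \tag{3}$$

$$\Pr(\tau>t,\ \rho<\rho_t)\to0. \tag{4}$$

Condition (3) rules out stopping too early, and (4) rules out stopping too late. If $F$ has no atom at a boundary state, they imply that $\tau\to\tau^*(\rho)$ in probability in $\mathbb N\cup\{\infty\}$.

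**Proposition 2.** *Suppose that payoffs are private and the count is approximate, or that payoffs are public and the count is exact or approximate. Then, for every learning technology, every prior, and every $k$, every sequence of equilibria is full-information equivalent.*

With public payoffs, the first round of signals nearly reveals the state. An agent departs from myopic voting only to the extent that the future duration of $R$ is correlated with her own type. One bounded random variable cannot be substantially correlated with many independent ones, so almost all agents vote almost myopically.

With private payoffs, nobody learns the state. We first show that an agent's own past ballots have a vanishing effect on her pivotal state, so that support for $R$ increases with $\rho$. If support in some state falls short of $k$, a tie points to a state at least as high. The agents then support $R$ at least as much as informed agents would, which gives (3). The reverse argument gives (4).

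### 3.2 Information Aggregation

To compare technologies, we embed them in continuous time. Let $q(t)$ be the even-odds posterior after experimenting for a length of time $t\ge0$. Assume that it is right-continuous, that $q(0)=1/2$, and that $q(t)$ is nondegenerate for $t>0$. Votes take place at times $\Delta,2\Delta,\ldots$, and $\delta=e^{-r\Delta}$. Define the *critical state*

$$\rho^*=\inf\Big\{\rho\in(0,1):\ P_\rho\big(q(t)\ge c(\rho)\big)\ge k\ \text{ for all }t>0\Big\}.$$

It depends on neither the prior nor the discount rate.

**Proposition 3.** *Fix $\eta>0$. If $\Delta$ and $\varepsilon$ are small enough, every full-information equivalent sequence has the following properties.*

*(i) $\Pr(\tau\le n,\ \rho>\rho^*+\eta)\to0$ for every $n$.*

*(ii) $\Pr(\tau>n,\ \rho<\rho^*-\eta)\to0$ for some $n$.*

*(iii) $\Pr(\tau>1,\ \rho<b-\eta)\to0$.*

In the limit, inefficient policies are dropped at once, and policies above $\rho^*$ are kept. Policies between $b$ and $\rho^*$ are efficient but are eventually rejected. We call a threshold $k$ *efficient* if $\rho^*=b$. We say that learning is *complete* if $q(t)\to\theta$ as $t\to\infty$.

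**Proposition 4.** *Every technology satisfies $b\le\rho^*\le k+(1-k)b$. The set of critical states generated by technologies with complete learning is exactly*

$$\big[\max\{k,b\},\ k+(1-k)b\big].$$

*For the three standard technologies, the critical states and efficient thresholds are as follows.*

| Technology | Critical state $\rho^*$ | Efficient thresholds |
|---|---|---|
| Conclusive good news | $k+(1-k)b$ | none |
| Conclusive bad news | $\max\{k,b\}$ | $k\le b$ |
| Brownian motion with unknown drift | $\max\{k,b\}$ if $k\le1/2$ | $k\le\min\{1/2,b\}$ |

An efficient policy is most exposed when its expected gains are concentrated on a few agents and everyone else slightly opposes it. Conclusive good news creates this situation just after the unsure voters become indifferent. Conclusive bad news concentrates the expected losses instead, so the opposition to an efficient policy never includes a good type.

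Consider the two-state prior of Chen (2025), with $\rho_L<b<\rho_H$. The group keeps $R$ in the high state and drops it in the low state if $\rho_H>\rho^*$. By Proposition 4, this inequality holds for all technologies exactly when

$$k<\frac{\rho_Hg-s}{g-s}.$$

This is the condition that Chen obtains for the exponential bandit.

We also obtain a welfare guarantee. Let $N\to\infty$ and then $\Delta,\varepsilon\to0$. By parts (i) and (iii) of Proposition 3, the average discounted loss per agent, relative to a planner who knows the state, is in the limit at most

$$E\big[(\rho g-s)\,1\{b<\rho\le\rho^*\}\big]\ \le\ k(g-s). \tag{5}$$

A low threshold is therefore nearly first best for every technology, prior, and equilibrium.

## 4. Exact Count

The remaining case is that of private payoffs and an exact count. An unlikely tie must now be explained by the ballots themselves. These are correlated across votes, because each agent keeps her information.

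**Proposition 5.** *Suppose that payoffs are private, the count is exact, and the support of $F$ is an interval.*

*(i) For every technology, every sequence of equilibria satisfies (3) for all $t$, and satisfies (4) for $t=1$.*

*(ii) For every technology, some sequence of symmetric equilibria is full-information equivalent.*

*(iii) There are primitives with $k=1/2$, under which $R$ is efficient in every state, such that some sequence of symmetric equilibria has $\Pr(\tau>t)\to1$ for every $t$. For the same primitives and public payoffs, every sequence of equilibria has $\liminf_N\Pr(\tau\le4)\ge1/2$.*

The prior may have atoms, so it can be arbitrarily close to a two-state prior.

By parts (i) and (ii), the full-information stopping time is the earliest equilibrium stopping time. Part (i) is all that the proofs of Proposition 3(i) and 3(iii) use. Hence the guarantee (5) holds for every equilibrium here too. For atomless priors, and in the same limit, every equilibrium with private payoffs is at least as good as the outcome with public payoffs: inefficient policies are dropped at once in both cases, and efficient ones last at least as long.

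The main step in part (i) is an inequality that holds for every belief martingale (Lemma 1). It implies that a tie is good news if it requires the surviving policy to receive more support than expected.

Part (iii) arises because the converse fails. Suppose that most agents' fourth ballot follows the majority of their first three. Support at the fourth vote can then be unexpectedly low, while the first three votes still pass, if the earlier ballots for $R$ were concentrated on relatively few agents. Agents who always vote for $R$ are disproportionately good types. A tie that requires support to *fall* can thus be good news. The resulting optimism sustains the high support that makes the tie unlikely.

## 5. Related Literature

The closest papers are Strulovici (2010) and Chen (2025). The insight that diluted control produces myopia is Strulovici's. He also studies the sign of the value of experimentation for general preference processes. Learning from pivotality in a large experimenting group, and the critical threshold under conclusive good news, are due to Chen. Khromenkova (2015) studies collective experimentation with breakdowns, and Gieczewski and Kosterina (2024) study endogenous membership. The Brownian and bad-news technologies follow Bolton and Harris (1999) and Keller and Rady (2015). The rejection of efficient policies is a dynamic form of the bias in Fernandez and Rodrik (1991). The upper bound in Proposition 4 uses the constraint on posteriors familiar from Kamenica and Gentzkow (2011).

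Full-information equivalence in one-shot elections is due to Feddersen and Pesendorfer (1997), and the last step of our private-payoff argument follows their logic. Bhattacharya (2013), Barelli, Bhattacharya, and Siga (2022), and Ekmekci and Lauermann (2022) identify failures caused by nonmonotone preferences, rich state spaces, and state-dependent population size. The failure in Proposition 5(iii) comes instead from repeated voting, since it cannot occur at the first vote. Piketty (2000) and Han, Schoenebeck, Tao, and Xia (2025) study two rounds of voting in which the first tally conveys information. Our ballots are secret, every vote is binding, and information keeps arriving.

Several tools are borrowed. Our use of Bessel's inequality is in the spirit of the influence bounds of Al-Najjar and Smorodinsky (2000). Large-deviation estimates of pivot probabilities appear in Myerson (2000). Lemma 2 adapts the Bernoulli-part method for local limit theorems (McDonald, 1979).

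## 6. Concluding Remarks

Under the conditions of Proposition 2, the fate of a policy in a large group depends on the learning technology through one statistic: the share of agents who would support it at each date if they knew the state. This statistic identifies the efficient voting rules and shows that the exponential bandit is the least favorable case for keeping efficient policies.

We let the group grow before votes become frequent. Proposition 2 therefore answers the discrete-time counterpart of Chen's question about public payoffs, and we do not claim that the two limits commute. Our tallies are also secret, whereas Chen's are public. Publishing them adds a signaling motive that our arguments do not cover. Finally, with an exact count and private payoffs, priors with gaps in their support remain open.

## Appendix A. Proofs

We generate signals and ballots for all dates, as if $R$ were never rejected. Given all signals and all earlier ballots, the ballots at a vote are independent. Each is for $R$ with probability in $[\nu,1-\nu]$, where $\nu=\varepsilon\min\{\phi(0),1-\phi(1)\}>0$. We write $\Phi$ for the standard normal distribution function and use two standard facts.

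- **(F1)** A sum of $n$ independent Bernoulli variables with parameters in $[\nu,1-\nu]$ takes any given value with probability $O(n^{-1/2})$, uniformly in the parameters.
- **(F2)** A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with a closed graph and nonempty convex values, has a fixed point (Glicksberg, 1952).

### A.1 Proof of Proposition 1

**Part (i).** With private payoffs, represent a strategy by the probabilities $r_t(a)$ of casting the ballots $a\in\{0,1\}^t$, viewed as functions of the first $t$ signals. Strategies correspond to the solutions of $r_0=1$ and

$$r_t(a,0)+r_t(a,1)=r_{t-1}(a),\qquad \varepsilon\phi(q_t)\,r_{t-1}(a)\le r_t(a,1)\le\big(1-\varepsilon+\varepsilon\phi(q_t)\big)r_{t-1}(a).$$

This set is convex, and compact in the product of the weak topologies of $L^2(P_{1/2})$. The probability $E_\theta r_t(a)$ that type $\theta$ casts $a$ is a continuous linear functional. Payoffs are uniformly convergent series of polynomials in these probabilities, and are affine in the agent's own strategy. Apply (F2) to the best responses against a common strategy.

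With public payoffs, let $y$ be the signal history at vote $t$. Let $D\in[1,1/(1-\delta)]$ be the discounted duration of $R$ from $t$ onward if it passes that vote. When strategies depend only on signals, the types and $D$ are independent, given $y$, of the ballots and counting errors up to $t$. Each agent is pivotal with positive probability at almost every $y$. Her gain from switching her current ballot to $R$ therefore has the sign of

$$E[(\theta_i-b)D\mid y]. \tag{6}$$

With countably many histories, (6) is continuous in the strategy profile for the product topology. By (F2), there is a profile in which every choice agrees with the sign of (6). By discounting and the one-shot deviation principle, it is an equilibrium.

**Part (ii).** Fix agent $i$'s first $t$ signals and her past ballots $a$, and write $q=q_{it}$. Let $V(a_t,\psi)$ be her payoff from period $t$ onward if she casts $a_t$ and then follows the plan $\psi$. We do not condition on survival, and we weight this payoff by the density of her signals with respect to $P_{1/2}$. Put $G(\psi)=V(1,\psi)-V(0,\psi)$.

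With $\psi$ fixed, the current ballot matters only on $\mathrm{Piv}(a)$. There it adds $\delta^t(\theta_i-b)D^\psi$, where $D^\psi$ is the discounted duration under $\psi$. We have

$$0\le D^\psi-D^0\le\sum_{u>t}\frac{\delta^{u-t}}{1-\delta}\,1\{\text{her ballot decides vote }u\}.$$

Condition on the state, all signals, all counting errors, and the ballots before $u$. By (F1), the last event has probability $O(N^{-1/2})$. Moreover, $D^0\ge1$, and $1_{\mathrm{Piv}(a)}D^0$ is independent of her type and signals given $\rho$. Hence, uniformly in $\psi$,

$$G(\psi)=2\delta^t\int\Big[\rho q(1-b)-(1-\rho)(1-q)b+O(N^{-1/2})\Big]w_{it}(\rho,a)\,dF. \tag{7}$$

Writing $\hat\rho=\hat\rho_{it}(a)$, this is a positive multiple of

$$\big[\hat\rho(1-b)+(1-\hat\rho)b\big]\big(q-c(\hat\rho)\big)+O(N^{-1/2}).$$

The first factor is at least $\min\{b,1-b\}$.

Let $\psi_0$ and $\psi_1$ be the plans that a best response follows after the two ballots. Both ballots have positive probability, so almost surely $V(1,\psi_1)\ge V(1,\psi_0)$ and $V(0,\psi_0)\ge V(0,\psi_1)$. Therefore

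$$G(\psi_0)\le V(1,\psi_1)-V(0,\psi_0)\le G(\psi_1),$$

and the claim follows. ∎

### A.2 Proof of Proposition 2

**Public payoffs.** Fix $t$, and let $y$ and $D$ be as in (6). The mean $E_\rho q_1$ is affine in $\rho$ with positive slope. The average of the $q_{i1}$ thus yields an estimator of $\rho$ with mean squared error $O(1/N)$, so $E\operatorname{Var}(\rho\mid y)\to0$.

Given $(\rho,y)$, the types are independent with means $p_i=p(\rho,q_{it})$. Given $y$, the variables $\theta_i-p_i$ are therefore orthogonal, with norms at most one. Put $e_i=E[(\theta_i-p_i)D\mid y]$. Bessel's inequality gives

$$\sum_i e_i^2\le(1-\delta)^{-2}.$$

Since $D\ge1$ and $p$ is Lipschitz on $J\times[0,1]$,

$$\left|\frac{E[\theta_iD\mid y]}{E[D\mid y]}-p_i\right|\le|e_i|+C'\big|\rho-E[\rho\mid y]\big|+C'\sqrt{\operatorname{Var}(\rho\mid y)}$$

for a constant $C'$. The last two terms do not depend on $i$ and vanish in probability. Also, $\partial p/\partial q$ is bounded away from zero on $J\times[0,1]$.

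Fix $\eta>0$. By (6), with probability tending to one, all but a bounded number of agents choose $R$ if $q_{it}>c(\rho)+\eta$ and $S$ if $q_{it}<c(\rho)-\eta$. Up to a bounded error, the tally then lies between the tallies generated by these two cut-offs with the same trembles. Apply the law of large numbers given $\rho$, and let $\eta\downarrow0$. The two bounds on the vote share become $m_t^-(\rho)$ and $m_t^+(\rho)$. Since $\sigma_N/N\to0$, (1) gives (3) and (4).

**Private payoffs: preliminaries.** The following observations apply to either count. It suffices to prove each limit along a further subsequence of an arbitrary subsequence.

Let $\mu_j^\theta$ be the law of agent $j$'s first $t$ ballots given her type $\theta$. It gives every element of $\{0,1\}^t$ probability at least $\nu^t$. Pass to a subsequence along which, for every $t$, the empirical distribution of the pairs $(\mu_j^0,\mu_j^1)$ converges weakly to some $\Gamma_t$. The expected vote share at $t$ then converges uniformly to an affine function $v_t(\rho)$. Given $\rho$, the counted share converges to $v_t(\rho)$ in probability.

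By Proposition 1(ii),

$$\begin{aligned}\liminf_N\min_{i,a}\hat\rho_{it}(a)\ge\rho\ &\Longrightarrow\ v_t(\rho)\ge m_t^-(\rho),\\ \limsup_N\max_{i,a}\hat\rho_{it}(a)\le\rho\ &\Longrightarrow\ v_t(\rho)\le m_t^+(\rho).\end{aligned} \tag{8}$$

Call vote $t$ *regular* if $\max_{i,a,a'}|\hat\rho_{it}(a)-\hat\rho_{it}(a')|\to0$. Write $A_i=(a_{i1},\ldots,a_{it})$.

**Lemma 1.**

*(a) If vote $t$ is regular, then*

$$\liminf_N\min_i\big(E[a_{it}\mid\theta_i=1]-E[a_{it}\mid\theta_i=0]\big)>0.$$

*In particular, $v_t$ is strictly increasing.*

*(b) If votes $1,\ldots,t$ are regular and $\lambda\in\mathbb R_+^t\setminus\{0\}$, then*

$$\liminf_N\min_i\big(E[e^{\lambda\cdot A_i}\mid\theta_i=1]-E[e^{\lambda\cdot A_i}\mid\theta_i=0]\big)>0.$$

*Proof.* Fix an agent, and take expectations under $P_{1/2}$ and her strategy. The process $x_u=2q_u-1$ is a martingale with respect to her signals and ballots, with $x_0=0$. For any function $W$ of her first $t$ ballots, the difference between its means for the two types is $2E[x_tW]$.

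At a regular vote $u$, she follows a deterministic cut-off $c_u$, except when $q_u$ is within $\eta_N$ of it. Here $\eta_N\to0$ uniformly across agents. Let $\alpha_u$ be her probability of choosing $R$. Set $\bar\alpha_u=0$ if $c_u\ge1/2$, and $\bar\alpha_u=1$ otherwise. In either case, $x_u(\alpha_u-\bar\alpha_u)\ge-2\eta_N$.

Let $f_u$ be her conditional probability of casting a ballot for $R$, and define the constant $\bar f_u=(1-\varepsilon)\bar\alpha_u+\varepsilon\phi(1/2)$. Then

$$x_u(f_u-\bar f_u)\ge\varepsilon x_u\big(\phi(q_u)-\phi(1/2)\big)-2\eta_N .$$

The first term on the right is nonnegative. Its mean $\kappa_u$ is positive and depends on neither $N$ nor the agent. Taking expectations at $u=t$ proves (a).

For (b), put $W_u=\exp(\sum_{n\le u}\lambda_na_n)$ and $\ell_u=e^{\lambda_u}-1\ge0$. Since $1\le W_{u-1}\le e^{\|\lambda\|_1}$,

$$\begin{aligned}E[x_uW_u]&=E\big[x_uW_{u-1}(1+\ell_uf_u)\big]\\&\ge(1+\ell_u\bar f_u)\,E[x_{u-1}W_{u-1}]+\ell_u\big(\kappa_u-2\eta_Ne^{\|\lambda\|_1}\big).\end{aligned}$$

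By induction, $E[x_tW_t]\ge\sum_u\ell_u\kappa_u/2>0$ for large $N$. ∎

We also use an elementary *concentration principle*. Suppose that $n_N\to\infty$ and that, after rescaling $w$ by a constant, $n_N^{-1}\log w_{it}(\rho,a)\to-I(\rho)$ uniformly, with $I$ continuous. Every neighborhood of a point of $\Omega$ has positive prior probability. Hence the probability measures proportional to $w_{it}(\cdot,a)\,dF$ concentrate near the minimizers of $I$ on $\Omega$, uniformly in $i$ and $a$.

**Private payoffs: approximate count.** Let $T_u$ be the other agents' tally at vote $u$. Condition on all their ballots and on the counting errors after $t$, which determine $D^0$. The conditional probability of $\mathrm{Piv}(a)$ is

$$\prod_{u<t}\Phi\Big(\frac{T_u+a_u-kN}{\sigma_N}\Big)\cdot\Big[\Phi\Big(\frac{T_t+1-kN}{\sigma_N}\Big)-\Phi\Big(\frac{T_t-kN}{\sigma_N}\Big)\Big]. \tag{9}$$

Since $(\log\Phi)'(x)\le1+|x|$, changing $a$ changes the logarithm of (9) by at most $t(1+N/\sigma_N)/\sigma_N$, which tends to zero. Every vote is therefore regular, and every $v_t$ is strictly increasing.

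Put $n_N=N^2/\sigma_N^2$, so that $n_N\to\infty$ and $n_N/N\to0$. Multiplied by $\sigma_N$, expression (9) is at most one. It equals $\exp\{-n_N[H(T/N)+o(1)]\}$ uniformly in $T$, where

$$H(v)=\tfrac12\sum_{u<t}\big((k-v_u)^+\big)^2+\tfrac12(k-v_t)^2 .$$

By Hoeffding's inequality, any fixed deviation of $T/N$ from $v(\rho)=(v_1(\rho),\ldots,v_t(\rho))$ has probability exponentially small in $N$. This is negligible on the scale $n_N$. The concentration principle thus applies with $I(\rho)=H(v(\rho))$.

Let $\rho\in\Omega$. If $v_t(\rho)\le k$, then $I(\rho')>I(\rho)$ for all $\rho'<\rho$. By (8), $m_t^-(\rho)\le v_t(\rho)\le k$, so $\rho\le\rho_t$. Thus $\rho>\rho_t$ implies $v_t(\rho)>k$, and dominated convergence gives (3).

If $v_u(\rho)\ge k$ for all $u\le t$, then $I(\rho')>I(\rho)$ for all $\rho'>\rho$. By (8), $k\le v_t(\rho)\le m_t^+(\rho)$, so $\rho\ge\rho_t$. Thus $\rho<\rho_t$ implies $v_u(\rho)<k$ for some $u\le t$, which gives (4). ∎

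### A.3 Proof of Proposition 3

Let $0<\rho<\rho^*$. Then $P_\rho(q(t)\ge c(\rho))<k$ for some $t$. By right-continuity, this probability stays bounded away from $k$ on an interval to the right of $t$. For small $\Delta$ and $\varepsilon$, some vote $n$ therefore has $m_n^+(\rho)<k$, so $\rho_n\ge\rho$. With (4), this proves (ii).

If $\rho<b$, then $c(\rho)>1/2=q(0)$, and the same argument applies with $t=0$ and $n=1$. This proves (iii), and also shows that $\rho^*\ge b$.

Now let $\rho^*<\rho'<\rho<1$. We claim that $\inf_{t>0}P_\rho(q(t)>c(\rho))>k$. Suppose not, and let $\pi$ be a weak limit of the $P_{1/2}$-laws of $q(t)$ along a minimizing sequence. It has mean $1/2$. The corresponding $P_z$-laws converge to

$$\pi_z(dq)=2\big[zq+(1-z)(1-q)\big]\pi(dq).$$

Put $A=[c(\rho'),1]$. This is a closed subset of the relatively open set $(c(\rho),1]$. The probability in the definition of $\rho^*$ is nondecreasing in the state, so the portmanteau theorem gives

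$$\pi_\rho(A)\le k\le\pi_{\rho'}(A).$$

In particular, $0<\pi(A)<1$. But then $\int_A(2q-1)\,d\pi>0$, so $\pi_\rho(A)>\pi_{\rho'}(A)$, a contradiction.

For small $\varepsilon$, we thus have $m_n^-(\rho)>k$, and hence $\rho_n\le\rho$, at every vote $n$. With (3), this proves (i). ∎

### A.4 Proof of Proposition 4

Write $M_t(\rho)=P_\rho(q(t)\ge c(\rho))$. We have already shown that $\rho^*\ge b$. The posterior $p(\rho,q(t))$ has mean $\rho$ under $P_\rho$, so

$$\rho\le b+(1-b)M_t(\rho).$$

Hence $\rho^*\le k+(1-k)b$. With complete learning, $M_t(\rho)\to\rho$, so $\rho^*\ge k$.

**Conclusive news.** Let good types be revealed at rate $\lambda_G$ and bad types at rate $\lambda_B$, and take $\rho>b$. If $\lambda_G=0<\lambda_B$, only revealed bad types oppose $R$. Then $\inf_tM_t(\rho)=\rho$, so $\rho^*=\max\{k,b\}$.

If $\lambda_G>\lambda_B\ge0$, unrevealed agents support $R$ until the time $t$ at which

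$$e^{-(\lambda_G-\lambda_B)t}=\frac{b(1-\rho)}{(1-b)\rho}.$$

Until then $M_t(\rho)\ge\rho$, and afterwards $M_t(\rho)=\rho(1-e^{-\lambda_Gt})$. Thus

$$\inf_tM_t(\rho)=\rho\left[1-\Big(\frac{b(1-\rho)}{(1-b)\rho}\Big)^{\gamma}\right],\qquad\gamma=\frac{\lambda_G}{\lambda_G-\lambda_B}\in[1,\infty).$$

This expression is strictly increasing in $\rho$ and continuous in $\gamma$. At $\gamma=1$, which is pure good news, it equals $(\rho-b)/(1-b)$, so $\rho^*=k+(1-k)b$. As $\gamma\to\infty$, it tends to $\rho$. For each $\rho\in(\max\{k,b\},\,k+(1-k)b]$, some $\gamma$ therefore makes it equal to $k$, and then $\rho^*=\rho$.

**Brownian learning.** The log-likelihood ratio at time $t$ is normal with variance $u^2$ and mean $\pm u^2/2$, where $u$ is proportional to $\sqrt t$. With $L=\log\frac{\rho(1-b)}{(1-\rho)b}$,

$$M_t(\rho)=\rho\,\Phi\Big(\frac Lu+\frac u2\Big)+(1-\rho)\,\Phi\Big(\frac Lu-\frac u2\Big).$$

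For $\rho\ge b$, this is at least

$$\tfrac12+(2\rho-1)\big(\Phi(u/2)-\tfrac12\big)\ge\min\{\tfrac12,\rho\}.$$

Hence $\rho^*=\max\{k,b\}$ when $k\le1/2$. If $k>1/2$, then $M_t(b)<k$ for some small $t$, and continuity in $\rho$ gives $\rho^*>b$. ∎

### A.5 Proof of Proposition 5

We first estimate the weights in (2). The estimates hold for arbitrary strategies, along any subsequence for which the limits $\Gamma_t$ exist.

**Lemma 2.** *Let $A_1,\ldots,A_n$ be independent random elements of $\{0,1\}^t$, each taking every value with probability at least $\kappa2^{-t}>0$. Let $d(A_1,\ldots,A_n)\in[1,\bar d]$ change by at most $\gamma_n\to0$ when one argument changes. Put*

$$h(x)=E\Big[d\cdot1\Big\{\sum_jA_j=x\Big\}\Big].$$

*For each $\eta>0$ there is $\chi>0$ such that, for all large $n$ and all neighbors $x,x'\in\mathbb Z^t$,*

$$|h(x')-h(x)|\le\eta\,h(x)+e^{-\chi n}.$$

*The constants depend only on $\eta,\kappa,t,\bar d$, and $(\gamma_n)$.*

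*Proof.* Independently declare each $j$ *free* with probability $\kappa$. Draw the free $A_j$ uniformly, and the others from the residual laws. Condition on the set of free indices, of size $m$, and on the other vectors. The sum $Y$ of the free vectors has independent $\mathrm{Bin}(m,1/2)$ coordinates.

Let $e_u$ be a coordinate vector. The conditional contributions to $h(x)$ and $h(x+e_u)$ have the form $\Pr(Y=y)E[d\mid Y=y]$, evaluated at some $y$ and at $y+e_u$.

Suppose that $m\ge\kappa n/2$ and $|y_u-m/2|\le\eta'm$. Unless both vanish, the two probabilities have ratio

$$\frac{m-y_u}{y_u+1}=1+O(\eta'+1/n).$$

The two conditional means differ by at most $\gamma_n$. Indeed, switching a uniformly chosen zero in coordinate $u$ turns the uniform law given $Y=y$ into the uniform law given $Y=y+e_u$. For small $\eta'$ and large $n$, each contribution is thus at most $1+\eta$ times the other.

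By Hoeffding's inequality, the remaining cases contribute an exponentially small amount to both terms. ∎

Fix $t$, and write $\mu^\rho=\rho\mu^1+(1-\rho)\mu^0$. Define

$$\Lambda(\lambda,\rho)=\int\log\sum_{A\in\{0,1\}^t}\mu^\rho(A)e^{\lambda\cdot A}\,d\Gamma_t,\qquad \mathcal L(\lambda,\rho)=k\sum_{u\le t}\lambda_u-\Lambda(\lambda,\rho),$$

$$I(\rho)=\max\big\{\mathcal L(\lambda,\rho):\lambda\in\mathbb R_+^{t-1}\times\mathbb R\big\}.$$

The function $\Lambda$ is strictly convex in $\lambda$, concave in $\rho$, and at least $\sum_u\lambda_u^++t\log\nu$. The maximizer $\lambda(\rho)$ therefore exists, is unique, and is continuous on $J$. The function $I$ is continuous, convex, and nonnegative. The first-order conditions are

$$\frac{\partial\Lambda}{\partial\lambda_u}(\lambda(\rho),\rho)\ge k,\quad\text{with equality if }u=t\text{ or }\lambda_u(\rho)>0. \tag{10}$$

Since $\nabla_\lambda\Lambda(0,\rho)=v(\rho)$,

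$$I(\rho)=0\iff\lambda(\rho)=0\iff v_t(\rho)=k\ \text{ and }\ v_u(\rho)\ge k\text{ for all }u<t. \tag{11}$$

**Lemma 3.** *Uniformly in $i$, $a$, and $\rho\in J$,*

$$\frac1N\log w_{it}(\rho,a)\to-I(\rho),\qquad\frac{w_{it}(\rho,a)}{w_{it}(\rho,0)}\to\exp\sum_{u<t}\lambda_u(\rho)a_u .$$

*Moreover, $\lambda(\cdot)$ is constant on the set of minimizers of $I$ on $J$.*

*Proof.* Fix $\rho$ and $i$, and put $\lambda=\lambda(\rho)$. Let $d=E[D^0\mid\rho,(A_j)_{j\ne i}]$. Given this information, later ballots are independent across agents, and the law of agent $j$'s later ballots depends only on $\rho$ and $A_j$. Changing $A_j$ affects $D^0$ only if $j$ decides a later vote. By (F1) and discounting, it changes $d$ by $O(N^{-1/2})$.

Tilt the law of each $A_j$ by the factor $e^{\lambda\cdot A_j}/M_j$, where $M_j=E[e^{\lambda\cdot A_j}\mid\rho]$. Since $\lambda(\cdot)$ is bounded, Lemma 2 applies to the tilted laws with uniform constants. Let $h$ be the resulting function.

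Put $K=\lceil kN\rceil$, $x^0=(K,\ldots,K,K-1)$, $\bar a=(a,0)$, and

$$X=\{x\in\mathbb Z^t:\ x_u\ge K\text{ for }u<t,\ x_t=K-1\}.$$

Then $\mathrm{Piv}(a)=\{\sum_{j\ne i}A_j+\bar a\in X\}$. Undoing the tilt gives

$$w_{it}(\rho,a)=\exp\Big(\sum_{j\ne i}\log M_j-\lambda\cdot x^0\Big)\,e^{\lambda\cdot\bar a}\,\Psi(a),\qquad\Psi(a)=\sum_{x\in X}e^{-\lambda\cdot(x-x^0)}h(x-\bar a).$$

By equicontinuity, $N^{-1}\sum_{j\ne i}\log M_j$ and its gradient converge to $\Lambda$ and $\nabla_\lambda\Lambda$, uniformly on compact sets. The first factor above is thus $e^{-NI(\rho)+o(N)}$. Also $\Psi(a)\le1/(1-\delta)$, because $\lambda\cdot(x-x^0)\ge0$ on $X$.

We next bound $\Psi(0)$ from below. The tilted sum has mean $N\nabla_\lambda\Lambda+o(N)$ and takes at most $N^t$ values. By Chebyshev's inequality, some $x'$ within $o(N)$ of $N\nabla_\lambda\Lambda$ has $h(x')\ge N^{-t}/2$. By (10), some $x''\in X$ within $o(N)$ of the same point satisfies $\lambda\cdot(x''-x^0)=0$.

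Join $x'$ to $x''$ by $o(N)$ unit steps. By Lemma 2 with $\eta=1/4$, each step reduces $h$ by a factor of at most two, as long as $h\ge4e^{-\chi N}$. For large $N$, that condition holds along the whole path. Hence

$$\Psi(0)\ge h(x'')\ge e^{-o(N)}.$$

Applying Lemma 2 at most $t$ times to each term of $\Psi$ gives, for every $\eta>0$,

$$|\Psi(a)-\Psi(0)|\le\big((1+\eta)^t-1\big)\Psi(0)+O(N^te^{-\chi N}).$$

Thus $\Psi(a)/\Psi(0)\to1$, which proves both limits.

Finally, let $\rho'$ and $\rho''$ minimize $I$ on $J$, and let $\bar\rho$ be their midpoint. Then

$$\min_JI\le\mathcal L(\lambda(\bar\rho),\bar\rho)\le\tfrac12\mathcal L(\lambda(\bar\rho),\rho')+\tfrac12\mathcal L(\lambda(\bar\rho),\rho'')\le\min_JI.$$

So $\lambda(\bar\rho)$ is a maximizer at both $\rho'$ and $\rho''$. Uniqueness gives $\lambda(\rho')=\lambda(\rho'')$. ∎

**Part (i).** Since $\Omega=J$, the measure proportional to $w_{it}(\cdot,0)\,dF$ concentrates near the minimizers of $I$ on $J$. By Lemma 3, replacing $0$ by $a$ reweights it by a function whose uniform limit is continuous, positive, and constant on those minimizers. Every vote is therefore regular. We claim that, for $\rho\in J$,

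$$v_u(\rho)\ge k\text{ for all }u<t\ \text{ and }\ \rho>\rho_t\quad\Longrightarrow\quad v_t(\rho)>k. \tag{12}$$

Suppose instead that $v_t(\rho)\le k$. We show that $I(\rho')>I(\rho)$ for all $\rho'<\rho$.

If $v_t(\rho)=k$, this follows from (11), because $v_t$ is strictly increasing. If $v_t(\rho)<k$, put $\lambda=\lambda(\rho)$. By (11) and Jensen's inequality,

$$0<I(\rho)\le\sum_{u\le t}\lambda_u\big(k-v_u(\rho)\big)\le\lambda_t\big(k-v_t(\rho)\big).$$

Hence $\lambda\in\mathbb R_+^t\setminus\{0\}$. By Lemma 1(b), $\Lambda(\lambda,\cdot)$ is strictly increasing. For $\rho'<\rho$ we obtain

$$I(\rho')\ge\mathcal L(\lambda,\rho')>\mathcal L(\lambda,\rho)=I(\rho). \tag{13}$$

In both cases, concentration and (8) give $v_t(\rho)\ge m_t^-(\rho)>k$, a contradiction. This proves (12). In a state $\rho>\rho_t$, then, either $R$ is rejected before $t$ or it passes vote $t$, with probability tending to one. This gives (3).

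Now take $t=1$ and suppose that $v_1(\rho)\ge k$. With equality, $\rho$ is the only zero of $I$. With strict inequality, $\lambda(\rho)<0$, so $\Lambda(\lambda(\rho),\cdot)$ is strictly decreasing by Lemma 1(a). In either case, $I(\rho')>I(\rho)$ for all $\rho'>\rho$. By (8), $k\le m_1^+(\rho)$, so $\rho\ge\rho_1$. This gives (4) for $t=1$.

**Part (ii).** Fix a horizon $\bar t$ and $\eta>0$. Let $\mathcal T$ be the set of votes $t\le\bar t$ for which

$$J\cap\big(\max_{u<t}\rho_u,\ \rho_t\big)$$

is nonempty, where the empty maximum is $0$. For each $t\in\mathcal T$, choose $z_t$ in this set with $F((z_t,\rho_t))\le\eta$.

Consider an auxiliary game in which each agent receives the additional payoff

$$\sum_{t\in\mathcal T}\delta^t\xi_t\,E\big[(\theta_i-b)a_{it}\mid\rho=z_t\big].$$

An extra player chooses each $\xi_t\in[0,N]$ to maximize $\xi_t(v_t^N(z_t)-k)$, where $v_t^N$ is the expected vote share. The argument for Proposition 1(i) yields an equilibrium that is symmetric among the agents.

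In the comparison leading to (7), the additional payoffs from later votes cancel. The one from vote $t$ adds an atom of mass $\xi_t$ at $z_t$ to the measure $w_{it}(\cdot,a)\,dF$. Hence Proposition 1(ii), (8), and Lemma 1 hold with the modified pivotal state

$$\hat\rho_{it}(a)=\frac{\int\rho\,w_{it}(\rho,a)\,dF+\xi_tz_t}{\int w_{it}(\rho,a)\,dF+\xi_t}.$$

Take any subsequence along which the limits $\Gamma_t$ exist. We show by induction over $t\in\mathcal T$ that $v_t(z_t)<k$, which implies that $\xi_t=0$ eventually. Suppose that this holds at the earlier elements of $\mathcal T$. Then (12) applies at all votes $u<t$. Since $z_t>\rho_u$ for those votes, applying it successively gives $v_u(z_t)>k$ for all $u<t$. We rule out two cases.

*Case 1: $v_t(z_t)>k$.* Then $\xi_t=N$ eventually. Since $w$ is bounded, the modified pivotal states converge to $z_t$. By (8), $v_t(z_t)\le m_t^+(z_t)<k$, a contradiction.

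*Case 2: $v_t(z_t)=k$.* By (11), $z_t$ minimizes $I$ and $\lambda(z_t)=0$. By Lemma 3, $\lambda$ vanishes at all minimizers. Concentration then shows that the integrals $\int w_{it}(\rho,a)\,dF$ and $\int\rho\,w_{it}(\rho,a)\,dF$ depend on $a$ only through factors $1+o(1)$. Vote $t$ is therefore regular, whatever the value of $\xi_t$. So $v_t$ is strictly increasing, and $z_t$ is the only zero of $I$. The modified pivotal states again converge to $z_t$, giving the same contradiction.

The subsequence was arbitrary, so all $\xi_t$ vanish for large $N$. The profiles are then equilibria of the original game. Since every limit $v_t$ is increasing, they satisfy $\Pr(\tau>t,\ \rho\le z_t)\to0$ for each $t\in\mathcal T$.

Now let $t\le\bar t$ and $\rho\in J$ with $\rho<\rho_t$. If $\rho=\rho_H$, then (8) gives $v_t(\rho)<k$ directly, because pivotal states lie in $J$. Otherwise, the first vote $u$ with $\rho<\rho_u$ belongs to $\mathcal T$, and either $\rho\le z_u$ or $\rho\in(z_u,\rho_u)$. Hence

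$$\limsup_N\Pr(\tau>t,\ \rho<\rho_t)\le\bar t\,\eta .$$

Take $\eta=\bar t^{-2}$, and let $\bar t\to\infty$ sufficiently slowly with $N$. The resulting sequence satisfies (4), and it satisfies (3) by part (i).

**Part (iii).** *Ballot patterns.* Define a law $Q$ on $\{0,1\}^4$ as follows. The first three coordinates are independent fair bits. The fourth is their majority, flipped independently with probability $1/20$. All marginals equal $1/2$, and $\operatorname{Cov}_Q(a_u,a_4)=9/80$ for $u\le3$.

Put $\lambda^\circ=\gamma(1,1,1,-5/2)$, and let $B(A)$ be proportional to $Q(A)e^{-\lambda^\circ\cdot A}$. Up to terms of order $\gamma^2$,

$$B(a_u=1)=\tfrac12+\tfrac{\gamma}{32}\ \ (u\le3),\qquad B(a_4=1)=\tfrac12+\tfrac{23\gamma}{80},\qquad E_Be^{\lambda^\circ\cdot A}=1+\tfrac\gamma4 .$$

Fix $\gamma>0$ so small that all marginals of $B$ exceed $1/2$ and

$$e^{\lambda^\circ\cdot(1,1,1,1)}=e^{\gamma/2}>E_Be^{\lambda^\circ\cdot A}. \tag{14}$$

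*The technology.* There is a finite-valued martingale $X_1,\ldots,X_4$ with mean zero and the following properties:

- $X_1,X_2,X_3$ never vanish;
- the vector $(1\{X_u\ge0\})_{u\le4}$ has law $B$;
- $\Pr(X_4>0)\le1/4$.

To construct it, split the current value at each step into a positive and a negative value, preserving the mean and using the conditional probabilities of $B$. At the last step, split each positive value $x$ further into $0$ and $4x$, with probabilities $3/4$ and $1/4$.

Let $\rho^\circ=3/4$. Take small $\beta,\zeta>0$, and set $b=(\rho^\circ-\beta)/(1-\beta)$. We specify the posterior process in state $\rho^\circ$. With probability $\beta$, the first signal reveals a good type. Otherwise, the posterior at vote $u\le4$ is $b+\zeta X_u$. The fifth signal reveals the type. This is a martingale with mean $\rho^\circ$, so Bayes' rule defines a technology $(P_0,P_1)$ that generates it.

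*The strategy.* Consider strategies that choose $R$ at the votes $u\le4$ exactly when $q_u\ge c(\rho^\circ)$. As $\zeta,\varepsilon\to0$, the ballot law of a bad type tends to $B$. That of a good type tends to a mixture of $B$ and the point $(1,1,1,1)$, with weight $\beta/\rho^\circ$ on the latter.

Take $t=4$ and $k=1/2$. When both ballot laws equal $B$, the maximizer defining $I$ is $\lambda^\circ$, because tilting $B$ by $\lambda^\circ$ gives $Q$. The maximizer is continuous in the ballot laws. By (14), we can therefore choose $\beta$ small, and then $\zeta$ and $\varepsilon$ small, so that $m_4^-(\rho^\circ)<1/2$ and, at $\rho=\rho^\circ$,

$$v_u(\rho)>\tfrac12\ \ (u\le4),\qquad E\big[e^{\lambda(\rho)\cdot A}\mid\theta=1\big]>E\big[e^{\lambda(\rho)\cdot A}\mid\theta=0\big]. \tag{15}$$

Let $F$ be uniform on an interval $J$ centered at $\rho^\circ$. Choose $J$ so short that:

- (15) holds throughout $J$;
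- $\rho_L>b$ and $(1-\varepsilon)\rho_L>1/2$;
- no value of $q_1,\ldots,q_4$ lies in $c(J)$, except the value $q_4=c(\rho^\circ)$.

*Equilibrium.* Restrict the agents to the prescribed choices at the first four votes. As in Proposition 1(i), the restricted game has a symmetric equilibrium. By (15), the argument in (13) shows that $\rho_H$ is the unique minimizer of $I$ on $J$ at vote $4$. The pivotal states at that vote therefore converge to $\rho_H$, and $c(\rho_H)<c(\rho^\circ)$.

By Proposition 1(ii), for large $N$ every unrestricted best response makes the prescribed choices at all four votes. A best response exists by compactness. Hence the restricted equilibrium is an equilibrium of the original game.

By (15), $R$ passes the first four votes with probability tending to one. At later votes the agents know their types and choose accordingly, so the limit vote share is at least $(1-\varepsilon)\rho>1/2$. Thus $\Pr(\tau>t)\to1$ for every $t$.

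On the other hand, $m_4^-(\rho^\circ)<1/2$ implies $\rho_4\ge\rho^\circ$. By Proposition 2, with public payoffs $R$ is rejected by the fourth vote, in the limit, in the states $\rho<\rho^\circ$. These states have probability $1/2$. ∎
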